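\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\prox}{\mathrm{prox}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gram}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\ov}{\overline}
\allowdisplaybreaks

\begin{document}
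\begin{center}
{\bf\LARGE State evolution for first-order and saddle updates:\\[4pt] Optimal rates without non-degeneracy}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study algorithms that reuse one $n\times d$ Gaussian matrix through an arbitrary mixture of first-order and saddle point updates, which need not be separable. Celentano, Cheng, Pananjady and Verchand showed that $T$ such iterations follow a state evolution up to an error of order $(T!)^2n^{-2^{-T}}$, if the penalties are smooth and the state evolution covariances are invertible. We prove that the error is at most $C^T\sqrt{\log(2/\delta)/n}$ with probability $1-\delta$, and that this is optimal up to the value of $C$. Neither smoothness nor invertibility is needed, and $C$ does not depend on the state evolution. The bound follows from a second result, in which $C^T$ is replaced by a polynomial in $T$ and in a deterministic stability constant of the algorithm. For convex proximal methods, this validates state evolution for polynomially many iterations, and uniformly in time under strong convexity. The proof interpolates between the random matrix and the Gaussian fields of the state evolution, treating the whole trajectory at once.
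\end{abstract}
\tableofcontents

\section{Introduction}

An algorithm that multiplies repeatedly by the same random matrix creates strong dependence between its iterates and its data. State evolution~\cite{DMM,BM} describes the iterates by a simpler process, in which the matrix is replaced by Gaussian vectors and a memory term. We ask how accurate this description is at a finite sample size, and for how many iterations it lasts.

Let $X\in\R^{n\times d}$ have i.i.d.\ $\mathsf N(0,1/d)$ entries. Following Celentano, Cheng, Pananjady and Verchand~\cite{CCPV}, we consider iterates $(u_k,v_k)\in\R^n\times\R^d$, each obtained by one of the rules
\begin{gather}
u_k=f_k^u(Xv_{k-1}),\qquad v_k=f_k^v(-X^\top u_{k-1}),\tag{First-order}\\
(u_k,v_k)=\underset{u,v}{\mathsf{saddle}}\;\bigl\{u^\top Xv-\phi_k^u(u)+\phi_k^v(v)\bigr\}.\tag{Saddle}
\end{gather}
All four functions may depend on earlier iterates. The first rule covers gradient methods and approximate message passing (AMP). The second covers methods that solve a convex subproblem at each step, such as the proximal point method.

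For first-order updates, the asymptotic theory is developed in~\cite{BM,BMN,CMW}, and finite-sample bounds for separable updates appear in~\cite{RV,Han1}. For nonseparable updates, the strongest general result we know is due to Reeves~\cite{Reeves}. He couples the iterates to the state evolution with error $C^Tn^{-1/2}$ times a power of the condition number of the state evolution covariance, which must be invertible. Longer horizons have been reached for particular algorithms by arguments tailored to them~\cite{LW,Han2,CSX}.

Less is known for saddle updates. Theorem~3.2 of~\cite{CCPV} bounds the deviation of a pseudo-Lipschitz statistic from its prediction by
\begin{equation}\label{eq:old}
C_{\SE}\,(T!)^2\Bigl(\frac{\log(10T^2/\delta)}{n}\Bigr)^{2^{-T}},
\end{equation}
where $T$ in the exponent may be replaced by the number of saddle updates, if there is at least one. The constant $C_{\SE}$ depends on the state evolution, whose covariances are assumed invertible. Each saddle update uses Gordon's inequality once, and this halves the exponent. As a result, \eqref{eq:old} is informative for only $O(\log\log n)$ saddle updates. Sharper rates, nonsmooth penalties and better time dependence for specific algorithms are all posed as open problems in~\cite[Section~6]{CCPV}. More recently, Zhang and Li~\cite{ZL} obtained an asymptotic state evolution for a fixed number of iterated linear programs. Those updates are not strongly convex, and they fall outside both~\cite{CCPV} and this paper.

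\subsection*{Contributions and organization}

Section~\ref{sec:setup} defines the algorithms and their stability constant $S$. Section~\ref{sec:main} contains the results. Theorem~\ref{thm:se} constructs the state evolution without smoothness. Theorem~\ref{thm:main} replaces~\eqref{eq:old} by $C^T\sqrt{\log(2/\delta)/n}$, with no assumption on the covariances, and Proposition~\ref{prop:lower} shows that this is optimal. Even for first-order methods, the absence of a condition number appears to be new. Theorem~\ref{thm:stable} gives a bound polynomial in $S$ and $T$, and Corollary~\ref{cor:convex} applies it to convex proximal methods. The proofs are in Sections~\ref{sec:proof-se} and~\ref{sec:proof-finite}, and Section~\ref{sec:discussion} records what remains open. The appendices treat the examples and state the classical results that we use.

The proof does not condition on past iterates, and it does not proceed by induction on time. It gradually trades $X$ for Gaussian fields and a memory term, along a path on which the law of the trajectory is nearly constant. Several ingredients come from earlier work.
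\begin{itemize}
\item The lifting to $L^2$ spaces and the maps $\mathsf g,\mathsf h$ in Lemma~\ref{lem:realize} are adapted from~\cite{CCPV}, whose authors also announce a canonical representation in a companion paper. Combining a coupling with deterministic stability is the strategy of~\cite{Reeves}.
\item Choosing the path by a differential equation is the adaptive interpolation method of Barbier and Macris~\cite{BaM}. A related path gives asymptotic results for one convex program in~\cite{ZLTL}. See~\cite{Panahi} for a Gaussian comparison theorem for training dynamics.
\item We control divergences as in the second-order Stein method of Bellec and Zhang~\cite{BZ}.
\item Lemma~\ref{lem:cert} is a lossless S-procedure in the tradition of~\cite{MT,LRP,BHG}.
\end{itemize}

\subsection*{Notation}

Set $\Lambda=n/d$, $r=3+\sqrt\Lambda$ and $\rho=3r$. The event $\Omega_{\op}=\{\|X\|_{\op}\le r-1\}$ has probability at least $1-e^{-d/2}$. Positive constants $c,C$ depend only on $\Lambda$ unless stated otherwise. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\xi\|_p=(\E\|\xi\|^p)^{1/p}$, and $\cW_2(\xi,\xi')$ for the quadratic Wasserstein distance between two laws. A function $\psi$ is \emph{pseudo-Lipschitz} if $|\psi(x)-\psi(x')|\le(1+\|x\|+\|x'\|)\|x-x'\|$.

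A trajectory is an element $Z=(U,V)$ of $\cE=\R^{n\times T}\times\R^{d\times T}$, with columns $z_k=(u_k,v_k)$. We also use \emph{pairs} $\Gamma=(\Gamma^u,\Gamma^v)$ of $T\times T$ matrices. Products, square roots, pseudo-inverses ($\dagger$) and the order $\preceq$ act on each component, and a bar exchanges the components. Thus
\[
Z\Gamma=(U\Gamma^u,V\Gamma^v),\quad \ov\Gamma=(\Gamma^v,\Gamma^u),\quad \gram{Z}{Z'}=(U^\top U',V^\top V'),\quad A_XZ=(XV,-X^\top U).
\]
A \emph{standard field} is a random element of $\cE$ with i.i.d.\ $\mathsf N(0,1/d)$ entries. Facts (F1)--(F6) are stated in Appendix~\ref{app:facts}.

\section{Formal setting}\label{sec:setup}

\subsection{Family of iterative algorithms}

Let $e=(e^u,e^v)\in\cE$ be auxiliary noise, independent of $X$, with independent entries that are $\mathsf N(0,1/n)$ in $e^u$ and $\mathsf N(0,1/d)$ in $e^v$. Write $\mathsf p_k^u=(u_1,\dots,u_{k-1},e^u)$ and $\mathsf p_k^v=(v_1,\dots,v_{k-1},e^v)$ for the past. The algorithm starts from $u_1=f_1^u(e^u)$ and $v_1=f_1^v(e^v)$. One may instead condition on the initialization, as in~\cite{CCPV}, by taking these maps to be constant.

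\begin{definition}[Updates]
A first-order update sets $u_k=f_k^u(Xv_{k-1};\mathsf p_k^u)$ and $v_k=f_k^v(-X^\top u_{k-1};\mathsf p_k^v)$. A saddle update returns the saddle point of $u^\top Xv-\phi_k^u(u;\mathsf p_k^u)+\phi_k^v(v;\mathsf p_k^v)$.
\end{definition}

For a saddle update, let $f_k^u$ and $f_k^v$ be the gradients of the convex conjugates of $\phi_k^u$ and $\phi_k^v$ in their first arguments. The optimality conditions are then $u_k=f_k^u(Xv_k;\mathsf p_k^u)$ and $v_k=f_k^v(-X^\top u_k;\mathsf p_k^v)$.

\begin{assumption}\label{asm}
Every penalty is closed, proper and $\mu$-strongly convex in its first argument. For every $k$, we have $\|f_k^u(0;0)\|\le\kappa$ and
\[
\|f_k^u(y;\mathsf p)-f_k^u(y';\mathsf p')\|\le L\Bigl(\|y-y'\|+\sum_{j<k}\|u_j-u_j'\|+\|e^u-e^{u\prime}\|\Bigr),
\]
and likewise for $f_k^v$.
\end{assumption}

The penalties may be nonsmooth and may encode convex constraints. The regularity assumption of~\cite{CCPV} asks that $\nabla\phi_k$ be Lipschitz, and it is used there jointly in the iterate and the past. It implies Assumption~\ref{asm}, with constants enlarged by a factor depending on $\mu$.

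Running the recursion with the columns of an arbitrary $Y\in\cE$ in place of the products $(Xv_k,-X^\top u_k)$ defines a map
\[
F(Y,e)=\bigl(F^u(Y^u,e^u),F^v(Y^v,e^v)\bigr)\in\cE.
\]
It is \emph{causal}: its $k$th column depends only on the first $k$ columns of $Y$. The trajectory of the algorithm is the solution of $Z=F(A_XZ,e)$.

\subsection{Stability}

A \emph{lift} is a probability space together with a linear operator $\cX:L^2(\R^d)\to L^2(\R^n)$ of norm at most $\rho$. It acts on random elements of $\cE$ column by column, through $\cA Z=(\cX V,-\cX^*U)$. The map $F$ acts pointwise.

\begin{definition}[Stability]\label{def:stable}
For $S\ge1$, the map $F$ is $S$-stable if, in every lift, all square-integrable $Y,Y',e,e'$ satisfy
\[
\|\sz\|_2\le S\bigl(\|Y-Y'-\cA\sz\|_2+\|e-e'\|_2\bigr),\qquad\text{where }\sz=F(Y,e)-F(Y',e').
\]
\end{definition}

On a one-point space, this says that errors in the matrix--vector products are amplified by at most $S$. A proof of that property which uses only inner products and operator norms applies to every lift. Taking $Y'=0$ and $e'=e$ shows that
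\begin{equation}\label{eq:apriori}
Z=F(\cA Z,e)\quad\Longrightarrow\quad\|Z\|_2\le(1+\rho S)\|F(0,e)\|_2 .
\end{equation}

\begin{lemma}\label{lem:exp}
Under Assumption~\ref{asm}, $F$ is $C^T$-stable and $\|F(0,e)\|\le C^T(1+\|e\|)$, where $C$ depends only on $(\Lambda,\mu,L,\kappa)$.
\end{lemma}

We prove Lemma~\ref{lem:exp} in Appendix~\ref{app:exp}.

\subsection{Illustrative examples}

Consider minimizing $\ell(Xv)+h(v)$, where $\ell$ is convex with $\beta$-Lipschitz gradient and $h$ is closed, proper and convex. Fix $\alpha>0$ and a deterministic $v_1$, and set $u_1=0$. Suppose that $v_1$, $\nabla\ell(0)$ and $\prox_{\alpha h}(0)$ have norm at most $\kappa$.

\paragraph{Example 1: Proximal point method.} Here $v_k$ minimizes $\ell(Xv)+h(v)+\|v-v_{k-1}\|^2/(2\alpha)$. This is a saddle update with $\phi_k^u=\ell^\star$ and $\phi_k^v=h+\|\cdot-v_{k-1}\|^2/(2\alpha)$. \hfill$\clubsuit$

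\paragraph{Example 2: Proximal gradient method.} Suppose $\alpha\beta\rho^2\le2$. Set $z_k=(\nabla\ell(Xv_{k-1}),v_{k-1})$ for even $k$, and $z_k=(u_{k-1},\prox_{\alpha h}(v_{k-1}-\alpha X^\top u_{k-1}))$ for odd $k$. Iterates are repeated, so the state evolution covariances are singular. \hfill$\clubsuit$

\section{Main results}\label{sec:main}

\subsection{State evolution}

Let $\omega$ be a standard field independent of $e$. A \emph{state evolution} consists of pairs $K,\Gamma$ and a square-integrable $Z^\SE=(U^\SE,V^\SE)$ such that
\begin{equation}\label{eq:se}
\begin{gathered}
W^\SE=\omega\ov K^{1/2},\qquad Y^\SE=W^\SE-Z^\SE\Gamma,\qquad Z^\SE=F(Y^\SE,e),\\
K=\E\gram{Z^\SE}{Z^\SE},\qquad K\Gamma=\ov{\E\gram{W^\SE}{Z^\SE}}.
\end{gathered}
\end{equation}
We require $U^\SE$ to be a function of the $u$-components of $(W^\SE,e)$, and $V^\SE$ to be a function of their $v$-components.

\begin{theorem}\label{thm:se}
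Suppose that Assumption~\ref{asm} holds and $F$ is $S$-stable. Then a state evolution exists, and the law of $O^\SE=(Z^\SE,Y^\SE)$ is unique. It can be chosen so that $\Gamma$ is upper triangular, $\|\Gamma\|_{\op}\le CS$, and $O^\SE$ is a causal function of $W^\SE$ that is $CS$-Lipschitz in $(W^\SE,e)$. Moreover, $Z^\SE$ obeys the bound in~\eqref{eq:apriori}.
\end{theorem}

We prove Theorem~\ref{thm:se} in Section~\ref{sec:proof-se}, and we use this choice of $\Gamma$ from now on. In the notation of~\cite{CCPV},
\[
W^\SE=(\sqrt\Lambda H^\SE,G^\SE),\qquad Z^\SE\Gamma=(\widehat U^\SE,\widehat V^\SE),\qquad K=(K^g,K^h).
\]
With $\Gamma$ triangular, \eqref{eq:se} gives their state evolution equations. By their uniqueness theorem~\cite[Theorem~3.1]{CCPV}, the two state evolutions agree whenever theirs is defined.

\subsection{Finite-sample guarantees}

For the trajectory $Z$ of the algorithm, put $O=(Z,A_XZ)$ and $W=A_XZ+Z\Gamma$. If $K$ is invertible, then~\eqref{eq:se} determines $\Gamma$, and $W$ is the pair $(\sqrt\Lambda H_T,G_T)$ appearing in~\cite[Theorem~3.2]{CCPV}.

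\begin{theorem}\label{thm:main}
Under Assumption~\ref{asm}, there are $c,C>0$ depending only on $(\Lambda,\mu,L,\kappa)$ such that the following holds for all $n,T$ and all $\delta\in[2e^{-cn},1)$. For every pseudo-Lipschitz $\psi$, with probability at least $1-\delta$,
\begin{equation}\label{eq:main}
\bigl|\psi(Z,W)-\E\psi(Z^\SE,W^\SE)\bigr|\le C^T\sqrt{\frac{\log(2/\delta)}{n}} .
\end{equation}
There is also a coupling under which $\|(Z,W)-(Z^\SE,W^\SE)\|$ obeys the same bound with probability at least $1-\delta$.
\end{theorem}

The test functions of~\cite{CCPV} are defined through sums of column norms. This changes their constant by a factor $O(T)$, which $C^T$ absorbs. State evolution therefore holds for $c\log n$ updates of either type. No bound of smaller order holds over the whole class.

\begin{proposition}\label{prop:lower}
For each $T\ge4$, there is an algorithm satisfying Assumption~\ref{asm} with $L=2$ and $\kappa=\max(1,\Lambda)$ that has the following properties.
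\begin{enumerate}
\item[(a)] Some linear $1$-Lipschitz $\psi$ satisfies $\P\bigl(|\psi(Z)-m|\ge c\,2^T\sqrt{\log(1/\delta)/n}\bigr)\ge\delta$ for all $m\in\R$ and $\delta\le1/2$.
\item[(b)] If $n\ge C$, then every coupling satisfies $\P(\|Z-Z^\SE\|\ge c\,2^T/\sqrt n)\ge c$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:lower}; related lower bounds are discussed in~\cite{CCPV,Reeves}. The next theorem shows that exponential growth occurs only when the algorithm itself amplifies errors exponentially.

\begin{theorem}\label{thm:stable}
Suppose that Assumption~\ref{asm} holds and $F$ is $S$-stable, and let $B=1+\|Z^\SE\|_2$. There are $c,C>0$ depending only on $\Lambda$ such that the following hold when $n\ge CS^8T^4$.
\begin{enumerate}
\item[(a)] There is a coupling under which $\bigl\|(O-O^\SE)\mathbf 1_{\Omega_{\op}}\bigr\|_2\le CBS^4T^2/\sqrt n$.
\item[(b)] If $\psi$ is pseudo-Lipschitz and $\log(2/\delta)\le cn/S^2$, then with probability at least $1-\delta$,
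\[
|\psi(O)-\E\psi(O^\SE)|\le CB^2\,\frac{S^4T^2+S\sqrt{\log(2/\delta)}}{\sqrt n}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:convex}
In Examples 1 and 2, let $C$ depend also on $(\alpha,\beta,\kappa)$.
\begin{enumerate}
\item[(a)] If $n\ge CT^{12}$, there is a coupling with $\|(O-O^\SE)\mathbf 1_{\Omega_{\op}}\|_2\le CT^{15/2}/\sqrt n$.
\item[(b)] Suppose that $h$ is $m$-strongly convex, and let $C$ depend on $m$ as well. For all $n\ge2$ and all $T$, there is a coupling with
\[
\Bigl\|\max_{k\le T}\|v_k-v_k^\SE\|\,\mathbf 1_{\Omega_{\op}}\Bigr\|_2\le C(\log n)^{5/2}/\sqrt n.
\]
\end{enumerate}
\end{corollary}

Theorems~\ref{thm:stable} and~\ref{thm:main} are proved in Section~\ref{sec:proof-finite}, and the corollary in Appendix~\ref{app:convex}.

\section{Proof of Theorem~\ref{thm:se}: Existence and uniqueness}\label{sec:proof-se}

We first express stability as a pointwise quadratic inequality. This inequality identifies a convex set of memory terms that preserve stability. We then show that the state evolution is the algorithm itself, run in a suitable lift. All three lemmas are used again in Section~\ref{sec:proof-finite}.

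\subsection{A quadratic certificate of stability}

For $\sz=(a,b)$ and $\sy=(y,w)$ in $\cE$, a matrix $M\in\R^{T\times T}$ and a pair $N\succeq0$, write
\[
[\sz,\sy]=\ip{M}{a^\top y+w^\top b},\qquad|\sz|_N=\|\sz N^{1/2}\|.
\]
Note that $[\sz,A_X\sz]=0$ and $|A_X\sz|_{\ov N}\le\|X\|_{\op}|\sz|_N$. In a lift, the corresponding relations hold in expectation. Set $S_1=3\rho^2S$.

\begin{lemma}\label{lem:cert}
If $F$ is $S$-stable, there are $M$ and $N\succeq0$ such that for all $Y,Y',e,e',\sy\in\cE$, the increment $\sz=F(Y,e)-F(Y',e')$ satisfies
\begin{equation}\label{eq:cert}
\|\sz\|^2+\|\sy\|^2+\rho^2|\sz|_N^2\le|\sy|_{\ov N}^2+2[\sz,\sy]+S_1^2\bigl(\|Y-Y'-\sy\|^2+\|e-e'\|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sz$ also be arbitrary for now. Put $\sz_0=F(Y,e)-F(Y',e')$ and
\[
\mathsf{err}=\|\sz-\sz_0\|^2+\|Y-Y'-\sy\|^2+\|e-e'\|^2.
\]
Let $\mathcal C$ be the convex hull of all points
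\[
\Bigl(\|\sz\|^2+\|\sy\|^2-S_1^2\,\mathsf{err},\quad a^\top y+w^\top b,\quad\rho^2\gram\sz\sz-\ov{\gram\sy\sy}\Bigr).
\]
We claim that $\mathcal C$ does not meet $\mathcal D=(0,\infty)\times\{0\}\times\{\text{pairs}\succeq0\}$. A point of $\mathcal C$ is an expectation over a finite probability space. If it lies in $\mathcal D$, then
\[
\E y^\top y\preceq\rho^2\,\E b^\top b,\qquad \E w^\top w\preceq\rho^2\,\E a^\top a,\qquad \E a^\top y=-\E w^\top b.
\]
So the linear maps $b\mapsto y$ and $a\mapsto-w$, defined on the spans of the columns, satisfy the hypotheses of (F1). Hence there is a lift with $\sy=\cA\sz$. Stability gives
\[
\|\sz\|_2\le\|\sz-\sz_0\|_2+S\bigl(\|Y-Y'-\sy\|_2+\rho\|\sz-\sz_0\|_2+\|e-e'\|_2\bigr)\le2\rho S(\E\,\mathsf{err})^{1/2}.
\]
Since $\|\sy\|_2\le\rho\|\sz\|_2$, the first coordinate of the point is at most zero. This proves the claim.

By separation, some nonzero linear functional $(\lambda,-2M,N)$ is nonpositive on $\mathcal C$ and nonnegative on $\mathcal D$. The latter gives $\lambda\ge0$ and $N\succeq0$. If $\lambda=0$, then $\rho^2|\sz|_N^2\le|\sy|^2_{\ov N}+2[\sz,\sy]$ for all $\sz,\sy$. Taking $\sy=0$ gives $N=0$, and then $M=0$, a contradiction. So we may take $\lambda=1$. Setting $\sz=\sz_0$ yields~\eqref{eq:cert}.
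\end{proof}

Let $F_\varepsilon$ be the convolution of $F$ with a centered Gaussian of covariance $\varepsilon^2I$ in $(Y,e)$. Since $F$ is Lipschitz, $F_\varepsilon\to F$ uniformly, and $F_\varepsilon$ has bounded derivatives of all positive orders. It is causal and splits into $u$- and $v$-components as $F$ does. The left side of~\eqref{eq:cert} minus the right side is convex in $\sz$, so Jensen's inequality shows that $F_\varepsilon$ satisfies~\eqref{eq:cert} too. Substituting $\sy=\cA\sz$ and taking expectations shows that $F_\varepsilon$ is $S_1$-stable.

\subsection{An auxiliary system with memory}

Let $\cK$ be the set of upper triangular pairs $\Gamma$ such that $\|\Gamma\|_{\op}\le r^2S_1$ and
\begin{equation}\label{eq:K}
3|\sz\Gamma|_{\ov N}^2-2[\sz,\sz\Gamma]\le3r^2|\sz|_N^2\qquad\text{for all }\sz\in\cE.
\end{equation}
This set is compact and convex, and it contains $0$. Both sides of~\eqref{eq:K} are sums over rows. So~\eqref{eq:K} is equivalent to requiring, for all $x\in\R^T$,
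\begin{equation}\label{eq:Krows}
\begin{aligned}
3x^\top\Gamma^uN^v(\Gamma^u)^\top x-2x^\top\Gamma^uM^\top x&\le3r^2x^\top N^ux,\\
3x^\top\Gamma^vN^u(\Gamma^v)^\top x-2x^\top\Gamma^vMx&\le3r^2x^\top N^vx.
\end{aligned}
\end{equation}
For $\|X\|_{\op}\le r$, $\Gamma\in\cK$ and an arbitrary $W=(H,G)\in\cE$, consider the system
\begin{equation}\label{eq:aux}
Z=F(Y,e),\qquad Y=A_XZ-Z\Gamma+W.
\end{equation}
In Lemma~\ref{lem:aux} and wherever~\eqref{eq:aux} is used, $Z$ and $O=(Z,Y)$ denote its solution.

\begin{lemma}\label{lem:aux}
For $F$ and for each $F_\varepsilon$, system~\eqref{eq:aux} has a unique solution. This solution is causal in $W$ and $(S_1+1)$-Lipschitz in $(W,e)$. The solution for $F_\varepsilon$ converges uniformly to that for $F$. For $F_\varepsilon$, the solution is smooth with derivatives of polynomial growth, and the following hold.
\begin{enumerate}
\item[(a)] The derivative of $O$ in the direction $(\dot X,\dot\Gamma)$ equals $D_WO[A_{\dot X}Z-Z\dot\Gamma]$.
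\item[(b)] Define the response pair $\widehat R$ by
\[
\widehat R^u_{lk}=\frac1d\sum_i\frac{\partial U_{ik}}{\partial H_{il}},\qquad\widehat R^v_{lk}=\frac1d\sum_j\frac{\partial V_{jk}}{\partial G_{jl}}.
\]
Then $(\widehat R^v,\widehat R^u)\in\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two solutions with the same $(X,\Gamma)$ and put $\sz=Z-Z'$. For any $\zeta\in\cE$, apply~\eqref{eq:cert} with $\sy=A_X\sz-\sz\Gamma+\zeta$. We have
\[
|\sy|_{\ov N}^2\le3r^2|\sz|_N^2+3|\sz\Gamma|_{\ov N}^2+3|\zeta|_{\ov N}^2 .
\]
Using~\eqref{eq:K} and $\rho^2=9r^2$, we obtain
\begin{equation}\label{eq:master}
\|\sz\|^2+\|\sy\|^2+3r^2|\sz|_N^2\le3|\zeta|_{\ov N}^2+2[\sz,\zeta]+S_1^2\bigl(\|W-W'-\zeta\|^2+\|e-e'\|^2\bigr).
\end{equation}
The choice $\zeta=0$ gives uniqueness and the Lipschitz bound. In particular, $Z$ alone is $S_1$-Lipschitz.

For existence, replace $(X,\Gamma)$ by $(sX,s\Gamma)$ with $s\in[0,1]$. At $s=0$, the solution map $\mathcal Z_s:W\mapsto Z$ is $F(\cdot,e)$. Given $\mathcal Z_s$, a solution at $s'$ is a fixed point of
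\[
Z\mapsto\mathcal Z_s\bigl(W+(s'-s)(A_XZ-Z\Gamma)\bigr).
\]
This map is a contraction when $|s'-s|S_1(r+r^2S_1)<1$. Finitely many steps reach $s=1$, and each step preserves causality.

Suppose $(Z_\varepsilon,Y_\varepsilon)$ solves the system for $F_\varepsilon$. Then $(F(Y_\varepsilon,e),Y_\varepsilon)$ solves the system for $F$ with a uniformly small change in $W$. This gives the uniform convergence. For $F_\varepsilon$, inequality~\eqref{eq:master} passes to tangent vectors. So the linearized system has a uniformly bounded inverse, and the implicit function theorem gives smoothness. A solution at $(X',\Gamma')$ is a solution at $(X,\Gamma)$ with $A_{X'-X}Z'-Z'(\Gamma'-\Gamma)$ added to $W$. This proves (a).

For (b), fix $x\in\R^T$ and draw $\gamma\sim\mathsf N(0,I_d/d)$. Set $\zeta=(0,\gamma x^\top)$ and $\sz=(a,b)=D_WZ[\zeta]$. Averaging over $\gamma$ gives $\E\gamma^\top b=x^\top\widehat R^v$. Therefore
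\[
\E[\sz,\zeta]=x^\top\widehat R^vM^\top x,\qquad\E|\zeta|_{\ov N}^2=x^\top N^ux,\qquad\E|\sz|_N^2\ge x^\top\widehat R^vN^v(\widehat R^v)^\top x,
\]
where the last bound is Cauchy--Schwarz. The tangent form of~\eqref{eq:master}, with $W-W'=\zeta$ and $e=e'$, now shows that $\widehat R^v$ satisfies the first line of~\eqref{eq:Krows}. The same argument with $\zeta=(\eta x^\top,0)$ and $\eta\sim\mathsf N(0,I_n/d)$ gives
\[
3r^2\Lambda^{-1}x^\top\widehat R^uN^u(\widehat R^u)^\top x-2x^\top\widehat R^uMx\le3\Lambda\,x^\top N^vx.
\]
Since $r^2\ge\Lambda$, this implies the second line. The Lipschitz bound gives $\|\widehat R\|_{\op}\le\max(1,\Lambda)S_1$, and causality gives triangularity.
\end{proof}

\subsection{Realizing two Gaussian models in one lift}

\begin{lemma}\label{lem:realize}
Let $\mathcal Z_1,\mathcal Z_2$ be square-integrable $\cE$-valued functions of $(\omega,e)$. There is a lift carrying $e$ and two standard fields $\omega_1,\omega_2$, jointly independent of $e$, such that $Z_i=\mathcal Z_i(\omega_i,e)$ and $K_i=\E\gram{Z_i}{Z_i}$ satisfy
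\begin{equation}\label{eq:realize}
\cA Z_i=\omega_i\ov K_i^{1/2}-Z_i(K_i^\dagger)^{1/2}\,\ov{\E\gram{\omega_i}{Z_i}},\qquad i=1,2.
\end{equation}
\end{lemma}

\begin{proof}
For a pair $D$ with $\|D\|_{\op}\le1$, set $\omega_2=\omega_1D+\omega_3(I-D^\top D)^{1/2}$, where $\omega_3$ is an independent standard field. Put $P_i=Z_i(K_i^\dagger)^{1/2}$, so that $\Pi_i=\E\gram{P_i}{P_i}$ is a pair of orthogonal projections.

The map $D\mapsto\ov{\E\gram{P_1}{P_2}}$ takes values in pairs of contractions. It is continuous, because bounded continuous functions are dense in $L^2$ and the marginals do not depend on $D$. Choose $D$ to be a fixed point, by Brouwer's theorem.

For this $D$, the columns of $(P_1^u,P_2^u)$ and of $(\omega_1^v\Pi_1^u,\omega_2^v\Pi_2^u)$ have the same Gram matrix in $L^2$. So $\mathsf gP_i^u=\omega_i^v\Pi_i^u$ defines a partial isometry, which we set to zero on the orthogonal complement. Likewise $\mathsf hP_i^v=\omega_i^u\Pi_i^v$ defines an operator of norm at most $\sqrt\Lambda$. We have
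\[
\mathsf gU_i=\omega_i^v(K_i^u)^{1/2},\qquad\mathsf g^*V_i=P_i^u\,\E[(\omega_i^v)^\top V_i].
\]
To check the second identity, note that both sides lie in the span of the columns of $P_1^u$ and $P_2^u$. Their inner products with these columns agree, because $\E[\omega_2\mid\omega_1,e]=\omega_1D$ and $\E[\omega_1\mid\omega_2,e]=\omega_2D^\top$. The analogous identities hold for $\mathsf h$. Then $\cX=\mathsf h-\mathsf g^*$ has norm at most $1+\sqrt\Lambda$ and satisfies~\eqref{eq:realize}.
\end{proof}

\subsection{Putting the pieces together}\label{sec:se-final}

For a state evolution, \eqref{eq:se} gives $K\Gamma=K^{1/2}\,\ov{\E\gram\omega{Z^\SE}}$. Also $Z^\SE K^\dagger K=Z^\SE$. So~\eqref{eq:realize} becomes
\begin{equation}\label{eq:selift}
\cA Z^\SE=Y^\SE .
\end{equation}
Realizing two state evolutions in one lift and applying stability proves uniqueness. The norm bound follows from~\eqref{eq:apriori}.

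For existence, first use $F_\varepsilon$ with $\varepsilon\le1$. Given $\Sigma\succeq0$ and $\Gamma\in\cK$, solve~\eqref{eq:aux} with $X=0$ and $W=\omega\Sigma^{1/2}$. The $u$- and $v$-components then decouple. Set $K=\E\gram ZZ$ and $R=\E\widehat R$. Gaussian integration by parts gives $\E\gram\omega Z=\Sigma^{1/2}R$.

Choose $\tau>\sup_{\varepsilon\le1}(1+\rho S_1)^2\|F_\varepsilon(0,e)\|_2^2$, and let $s=\tau/\max(\tau,\|Z\|_2^2)$. By Lemma~\ref{lem:aux}(b), the continuous map $(\Sigma,\Gamma)\mapsto s(\ov K,\ov R)$ sends the compact convex set
\[
\{\Sigma\succeq0:\operatorname{tr}\Sigma^u+\operatorname{tr}\Sigma^v\le\tau\}\times\cK
\]
to itself. At a fixed point, \eqref{eq:realize} gives $Y=\sqrt s\,\cA Z$. Then~\eqref{eq:apriori} forces $\|Z\|_2^2<\tau$, so $s=1$ and~\eqref{eq:se} holds for $F_\varepsilon$.

Finally, let $\varepsilon\to0$ along a sequence on which $(\Sigma,\Gamma)$ converges. By Lemma~\ref{lem:aux} and its proof, the solutions converge in $L^2$. The limit satisfies~\eqref{eq:se} for $F$ and has the stated properties. \qed

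\section{Proofs of Theorems~\ref{thm:stable} and~\ref{thm:main}: Finite-sample deviations}\label{sec:proof-finite}

\subsection{Proof of Theorem~\ref{thm:stable}}

\paragraph{Proof roadmap.} After truncating $X$ in Step 0, we build in Step 1 a path of systems~\eqref{eq:aux} that starts near the algorithm and ends with no matrix. Step 2 shows that the law of $O$ barely moves along this path. Step 3 shows that the endpoint nearly solves the state evolution, and hence is close to it. Step 4 concludes. In Steps 0--3 we work with $F_\varepsilon$, and no constant depends on $\varepsilon$.

\paragraph{Step 0: Truncation.} Let $\chi(X)=\min\{1,(r-\|X\|_{\op})_+\}^4$, and let $\nu$ be the law with density proportional to $\chi$ with respect to the law of $X$. The function $\chi$ is Lipschitz and log-concave. Also $\E\chi\ge1-e^{-1/2}$ and $\chi\|\nabla\log\chi\|^4\le4^4$, so $\E_\nu\|\nabla\log\chi\|^4\le C$.

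By (F2), under the product of $\nu$ with the laws of $e$ and of any standard fields,
\begin{equation}\label{eq:poincare}
\|g-\E g\|_p\le C\sqrt{p/n}\,\|\nabla g\|_p\qquad(p\ge2).
\end{equation}
Until Step 4 we take $X\sim\nu$. Let $O^\nu=(Z^\nu,A_XZ^\nu)$ come from the algorithm run on this matrix, and set
\[
B_\nu=1+\|Z^\nu\|_2,\qquad\sigma=C_1S^2T^{3/2}B_\nu/\sqrt n,
\]
where $C_1\ge1$ is chosen in Step 2.

\paragraph{Step 1: The path.} Let $O_t=(Z_t,Y_t)$ solve~\eqref{eq:aux} with matrix $\sqrt tX$, memory $\Gamma_t$ and field $W_t=\omega\Sigma_t^{1/2}$. Write $K_t=\E\gram{Z_t}{Z_t}$ and $R_t=\E\widehat R_t$. We choose the parameters so that
\begin{equation}\label{eq:ode}
\Sigma_t=\sigma^2I+\int_t^1\ov K_s\,ds,\qquad\Gamma_t=\int_t^1\ov R_s\,ds,\qquad t\in[0,1].
\end{equation}

Such a path exists. Indeed, $(\ov K,\ov R)$ is a continuous function of $(t,\Sigma,\Gamma)$ on $[0,1]\times\{\Sigma\succeq0\}\times\cK$, and it grows at most linearly in $\Sigma$. Extend it by composing with the projection onto this convex set, and apply Peano's theorem. By Lemma~\ref{lem:aux}(b), we have $\ov R_s\in\cK$. So $\Gamma_t\in(1-t)\cK\subseteq\cK$, and the projection is never active.

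At $t=1$, the system is the algorithm with added noise $\sigma\omega$. For $n\ge CS^8T^4$, Lemma~\ref{lem:aux} gives
\begin{equation}\label{eq:start}
\|O_1-O^\nu\|_2\le CS\sigma\sqrt T\le B_\nu,\qquad\sigma\le B_\nu .
\end{equation}

\paragraph{Step 2: The law moves slowly.} The main estimate is the following proposition, proved in Section~\ref{sec:velocity}. It lets the test function see part of the field, which we need in Step 3.

\begin{proposition}\label{prop:velocity}
Let $t\in(0,1)$, and suppose that
\begin{equation}\label{eq:boot}
\|Z_t\|_2\le3B_\nu,\qquad\|\Sigma_t\|_{\op}\le10B_\nu^2,\qquad(1-t)\ov K_t\preceq2\Sigma_t .
\end{equation}
Fix $0\preceq\Sigma_\circ\preceq\Sigma_t/2$. At times $s$ near $t$, realize the field as $W_s=\omega'(\Sigma_s-\Sigma_\circ)^{1/2}+\omega''\Sigma_\circ^{1/2}$, with independent standard fields $\omega',\omega''$. Then there is a random $\mathsf v_t$ such that, for all smooth $\psi$ with derivatives of polynomial growth,
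\[
\frac{d}{dt}\E\psi(O_t,\omega'')=\E\ip{\nabla_O\psi(O_t,\omega'')}{\mathsf v_t},\qquad
\|\mathsf v_t\|_2\le C_2\frac{S^2T^{3/2}B_\nu}{\sqrt n}\Bigl(\frac1{\sqrt t}+\frac1{\sqrt{1-t}}\Bigr).
\]
The constant $C_2$ depends only on $\Lambda$, and not on $C_1$.
\end{proposition}

Take $C_1=\max(1,8C_2)$, so that the bound on $\|\mathsf v_t\|_2$ integrates to at most $\sigma/2$. Let $t_*$ be the smallest time such that $\cW_2(O_s,O_t)\le\sigma$ for all $s,t\in[t_*,1]$. The law of $O_t$ is continuous in $\cW_2$, so $t_*<1$.

For $s,t\in[t_*,1]$ and $x\in\R^T$, we have $\|U_tx\|_2\le\|U_sx\|_2+\sigma\|x\|$, and likewise for $V$. Hence $K_t\preceq2K_s+2\sigma^2I$. Integrating and using~\eqref{eq:ode} gives
\begin{equation}\label{eq:loewner}
(1-s)\ov K_t\preceq2\Sigma_s\qquad\text{for all }s,t\in[t_*,1].
\end{equation}
Together with~\eqref{eq:start}, this verifies~\eqref{eq:boot} on $[t_*,1]$. Proposition~\ref{prop:velocity} with $\Sigma_\circ=0$, combined with (F4), gives $\cW_2(O_s,O_t)\le\sigma/2$ on that interval. By continuity, $t_*=0$. In particular,
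\begin{equation}\label{eq:slow}
\cW_2(O_s,O_0)\le\sigma\qquad\text{for all }s\in[0,1].
\end{equation}

\paragraph{Step 3: The endpoint nearly solves the state evolution.} We first compare covariances. By~\eqref{eq:slow} and convexity of $\cW_2^2$, the mixture $U_{\mathsf s}$ with $\mathsf s$ uniform on $[0,1]$ can be coupled to $U_0$ within $\sigma$ in $L^2$. Apply (F5) to the operators $x\mapsto(U_0x,0)$ and $x\mapsto(U_{\mathsf s}x,\sigma x)$. Their Gram matrices are $K_0^u$ and $\Sigma_0^v$. Doing the same for $V$ gives
\begin{equation}\label{eq:cov}
\|\Sigma_0^{1/2}-\ov K_0^{1/2}\|\le C\sigma\sqrt T .
\end{equation}

We next compare responses. Fix $s\in(0,1)$ and apply Proposition~\ref{prop:velocity} at all $t\in(0,s)$, with $\Sigma_\circ=\Sigma_s/2$. Use the test function $\psi=\ip{\omega''D}{Z}$, where $D$ is a pair with $\|D\|=1$. Then $\|\nabla_O\psi\|_2\le C$, and integration by parts gives $\E\psi(O_t,\omega'')=\ip{D}{\Sigma_\circ^{1/2}R_t}$. Hence $\|\Sigma_s^{1/2}(R_s-R_0)\|\le C\sigma$. By~\eqref{eq:loewner},
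\begin{equation}\label{eq:resp}
\|\ov K_0^{1/2}(\ov\Gamma_0-R_0)\|\le\int_0^1\|\ov K_0^{1/2}(R_s-R_0)\|\,ds\le\int_0^1\frac{C\sigma}{\sqrt{1-s}}\,ds\le C\sigma .
\end{equation}

At $t=0$ there is no matrix, so $Z_0$ is a function of $(\omega,e)$. Use Lemma~\ref{lem:realize} to place $Z_0$ and $Z^\SE$ in one lift. Since $\E\gram\omega{Z_0}=\Sigma_0^{1/2}R_0$, identity~\eqref{eq:realize} gives
\[
Y_0-\cA Z_0=\omega\bigl(\Sigma_0^{1/2}-\ov K_0^{1/2}\bigr)+Z_0(K_0^\dagger)^{1/2}\,\ov{\bigl(\Sigma_0^{1/2}R_0-\ov K_0^{1/2}\ov\Gamma_0\bigr)}.
\]
For every pair $D$, we have $\|Z_0(K_0^\dagger)^{1/2}D\|_2\le\|D\|$. Also $\|R_0\|_{\op}\le CS$. Therefore~\eqref{eq:cov} and~\eqref{eq:resp} give $\|Y_0-\cA Z_0\|_2\le CS\sigma\sqrt T$. By~\eqref{eq:selift} and $S_1$-stability,
\begin{equation}\label{eq:end}
\|O_0-O^\SE\|_2\le CS^2\sigma\sqrt T .
\end{equation}

\paragraph{Step 4: Conclusion.} Combine~\eqref{eq:start}, \eqref{eq:slow} and~\eqref{eq:end}, and let $\varepsilon\to0$ along the sequence from Section~\ref{sec:se-final}. For the original map $F$, we obtain
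\[
\cW_2(O^\nu,O^\SE)\le CS^4T^2B_\nu/\sqrt n.
\]
For $n\ge CS^8T^4$, the right side is at most $B_\nu/2$, so $B_\nu\le2B$. Since $\chi=1$ on $\Omega_{\op}$ and $\E\chi\le1$, the Gaussian matrix can be coupled to a sample from $\nu$ so that the two agree on $\Omega_{\op}$. Gluing the two couplings proves part (a).

For part (b), $O^\nu$ is locally Lipschitz in $(X,e)$ with constant $CS(1+\|Z^\nu\|)$. For $2\le p\le cn/S^2$, apply~\eqref{eq:poincare} to $\|Z^\nu\|$ and rearrange to get $\|Z^\nu\|_{2p}\le CB$. A second application gives
\[
\|\psi(O^\nu)-\E\psi(O^\nu)\|_p\le CSB^2\sqrt{p/n}.
\]
Take $p=\max\{2,\log(2/\delta)\}$ and use Markov's inequality. Finally, $\P(\Omega_{\op}^c)\le\delta/2$, and
\[
|\E\psi(O^\nu)-\E\psi(O^\SE)|\le CB\,\cW_2(O^\nu,O^\SE).
\]
This proves part (b). \qed

\subsection{Proof of Proposition~\ref{prop:velocity}}\label{sec:velocity}

Drop the subscript $t$. Regard $f=\psi(O,\omega'')$ as a function of the arguments of~\eqref{eq:aux}, with $\omega''$ fixed, and write $(P,Q)=\nabla_Wf$. We will show that
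\begin{equation}\label{eq:goal}
\frac d{dt}\E f=\E\ip{\nabla_Wf}{\mathsf b},\qquad\|\mathsf b\|_2\le C\frac{ST^{3/2}B_\nu}{\sqrt n}\Bigl(\frac1{\sqrt t}+\frac1{\sqrt{1-t}}\Bigr),
\end{equation}
with $\mathsf b$ not depending on $\psi$. Then $\mathsf v=D_WO[\mathsf b]$ proves the proposition, by the Lipschitz bound in Lemma~\ref{lem:aux}.

\paragraph{Moment bounds.} Let $\Theta=\Sigma_t-\Sigma_\circ$, so that $\Theta\succeq\Sigma_t/2\succeq\sigma^2I/2$. By Lemma~\ref{lem:aux} and~\eqref{eq:boot}, $Z$ is locally Lipschitz in $(X,\omega',\omega'',e)$ with constant $\mathsf L=CS(\|Z\|+B_\nu)$. Since $n\ge CS^2$, applying~\eqref{eq:poincare} to $\|Z\|$ gives
\[
\|Z\|_8\le CB_\nu,\qquad\|\mathsf L\|_8\le CSB_\nu.
\]
Define $\widetilde Z=(\widetilde U,\widetilde V)=Z\ov\Theta^{-1/2}$. The last part of~\eqref{eq:boot} gives $\|\widetilde Z\|_2^2\le8T/(1-t)$. The gradient of $\|\widetilde Z\|$ has norm at most $\sqrt2\,\mathsf L/\sigma$, and $\sigma\ge SB_\nu/\sqrt n$. So~\eqref{eq:poincare} yields
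\begin{equation}\label{eq:white}
\|\widetilde Z\|_4\le C\sqrt{T/(1-t)} .
\end{equation}

\paragraph{The derivative along the path.} Let $(\Delta_Gf)_{kl}=\sum_j\partial_{G_{jk}}\partial_{G_{jl}}f$, and define $\Delta_Hf$ similarly. Let $\Delta_X$ be the Laplacian in the matrix argument of~\eqref{eq:aux}. Integration by parts under $\nu$, the heat equation for $W_t$, Lemma~\ref{lem:aux}(a) and~\eqref{eq:ode} give
\begin{equation}\label{eq:deriv}
\frac d{dt}\E f=\frac1{2d}\E\Bigl[\Delta_Xf-\ip{K^v}{\Delta_Hf}-\ip{K^u}{\Delta_Gf}\Bigr]+\E\Bigl\langle\nabla_Wf,\;Z\ov R+\frac{A_{\nabla\log\chi}Z}{2d\sqrt t}\Bigr\rangle .
\end{equation}

By Lemma~\ref{lem:aux}(a), the derivative $\partial/\partial X_{ij}$ acts on $f$, $U$ and $V$ as the vector field
\[
D_{ij}=\sum_l\bigl(V_{jl}\partial_{H_{il}}-U_{il}\partial_{G_{jl}}\bigr).
\]
Differentiate the identity $\partial f/\partial X_{ij}=D_{ij}f$ once more, and commute the partial derivatives. The coefficients of $D_{ij}$ are differentiated twice: once by $\partial/\partial X_{ij}$, and once in expanding $D_{ij}D_{ij}f$. Thus
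\begin{align*}
\frac{\partial^2f}{\partial X_{ij}^2}={}&\sum_{k,l}\bigl(V_{jk}V_{jl}\partial_{H_{ik}}\partial_{H_{il}}+U_{ik}U_{il}\partial_{G_{jk}}\partial_{G_{jl}}-2V_{jk}U_{il}\partial_{H_{ik}}\partial_{G_{jl}}\bigr)f\\
&+2\sum_k\bigl(P_{ik}D_{ij}V_{jk}-Q_{jk}D_{ij}U_{ik}\bigr).
\end{align*}
Summing over $i,j$ and substituting in~\eqref{eq:deriv} gives $\frac d{dt}\E f=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\frac1{2d}\E\ip{U^\top U-K^u}{\Delta_Gf}+\frac1{2d}\E\ip{V^\top V-K^v}{\Delta_Hf},\\
I_2&=-\E\ip{P}{U(\widehat R^v-R^v)}-\E\ip{Q}{V(\widehat R^u-R^u)},\\
I_3&=-\frac1d\E\sum_{i,j,k,l}V_{jk}U_{il}\,\partial_{G_{jl}}P_{ik},\\
I_4&=\frac1d\E\sum_{i,j,k,l}\bigl(P_{ik}V_{jl}\partial_{H_{il}}V_{jk}+Q_{jk}U_{il}\partial_{G_{jl}}U_{ik}\bigr)+\frac{\E\ip{\nabla_Wf}{A_{\nabla\log\chi}Z}}{2d\sqrt t}.
\end{align*}
The choice~\eqref{eq:ode} is what centers the random coefficients in $I_1$ and $I_2$.

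We now write each term in the form~\eqref{eq:goal}. In $I_1$ and $I_2$ we treat the first summand; the second is handled in the same way, with constants depending on $\Lambda$. Let $\gamma$ be the $v$-component of $\omega'$, and abbreviate $\Theta^v$ to $\Theta$. Then $\partial_{\gamma_{jm}}=\sum_l(\Theta^{1/2})_{ml}\partial_{G_{jl}}$ on functions of $W$.

\paragraph{The term $I_1$.} Let $J$ be the symmetric solution of $J\Theta+\Theta J=U^\top U-K^u$, and set $\Psi=\Theta^{1/2}J$. Then $\E\Psi=0$. Since $\Delta_Gf$ is symmetric, the summand equals
\[
\frac1d\E\ip{\Theta J}{\Delta_Gf}=\frac1d\E\sum_{j,k,m}\Psi_{mk}\partial_{\gamma_{jm}}Q_{jk}=\E\ip Q{\mathsf b},\qquad
\mathsf b_{jk}=\sum_m\Bigl(\gamma_{jm}\Psi_{mk}-\frac1d\partial_{\gamma_{jm}}\Psi_{mk}\Bigr).
\]
Apply (F3) with $p=2$ in each row of $\gamma$, sum over $j,k$, and use~\eqref{eq:poincare} for each entry of $\Psi$:
\[
\|\mathsf b\|_2^2\le C\,\E\|\Psi\|^2+Cd^{-2}\,\E\|\nabla_\gamma\Psi\|^2\le Cn^{-1}\,\E\|\nabla\Psi\|^2 .
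\]
Here $\nabla$ is the gradient in all the underlying variables.

Let $q_k$ be orthonormal eigenvectors of $\Theta$, with eigenvalues $\theta_k$. Then
\[
q_k^\top\Psi q_l=\frac{\sqrt{\theta_k}}{\theta_k+\theta_l}\bigl(\ip{Uq_k}{Uq_l}-q_k^\top K^uq_l\bigr),
\]
and therefore
\[
\|\nabla\Psi\|^2\le\mathsf L^2\sum_{k,l}\frac{(\|Uq_k\|+\|Uq_l\|)^2}{\theta_k+\theta_l}\le4T\,\mathsf L^2\|\widetilde U\|^2 .
\]
This is why no condition number appears: a direction with small $\theta_k$ also has small $\|Uq_k\|$. By~\eqref{eq:white}, $\|\mathsf b\|_2\le CSTB_\nu/\sqrt{n(1-t)}$.

\paragraph{The term $I_2$.} Set $\mathsf D=\gamma^\top V-\Theta^{1/2}\widehat R^v$. In terms of the columns $\gamma_m$ of $\gamma$, its entries are
\[
\mathsf D_{mk}=\ip{\gamma_m}{v_k}-d^{-1}\operatorname{div}_{\gamma_m}v_k .
\]
The Jacobian of $v_k$ in $\gamma_m$ has Frobenius norm at most $\sqrt d\,\mathsf L$. So (F3) with $p=4$ gives $\E\mathsf D=0$ and $\|\mathsf D_{mk}\|_4\le CSB_\nu/\sqrt n$. The gradient of $\ip{\gamma_m}{v_k}$ has norm at most $\|v_k\|+\|\gamma_m\|\mathsf L$. By~\eqref{eq:poincare}, its centered version obeys the same $L^4$ bound. Summing over the $T^2$ entries,
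\begin{equation}\label{eq:D}
\|\mathsf D\|_4+\|\Theta^{1/2}(\widehat R^v-R^v)\|_4\le CSTB_\nu/\sqrt n .
\end{equation}
The summand equals $\E\ip P{\mathsf b}$ with $\mathsf b=-\widetilde U\,\Theta^{1/2}(\widehat R^v-R^v)$. By~\eqref{eq:white} and~\eqref{eq:D}, $\|\mathsf b\|_2\le CST^{3/2}B_\nu/\sqrt{n(1-t)}$.

\paragraph{The term $I_3$.} We have $\sum_lU_{il}\partial_{G_{jl}}=\sum_m\widetilde U_{im}\partial_{\gamma_{jm}}$. Integrating by parts in $\gamma$ gives
\[
I_3=-\E\ip P{\widetilde U\mathsf D}+\frac1d\E\sum_{i,j,k,l}P_{ik}V_{jk}\partial_{G_{jl}}U_{il}.
\]
The first part is bounded as for $I_2$. In the second, the coefficient of the $k$th column of $P$ is $d^{-1}\sum_l(\partial u_l/\partial g_l)v_k$, where $g_l$ is the $l$th column of $G$. Each Jacobian has operator norm at most $S_1$. So this part contributes at most $CSTB_\nu/d$ to $\|\mathsf b\|_2$.

\paragraph{The term $I_4$.} The same Jacobian bound shows that the two sums contribute at most $CSTB_\nu/d$. By Step 0 and Cauchy--Schwarz, the last term contributes at most $CB_\nu/(d\sqrt t)$. Adding the four contributions proves~\eqref{eq:goal}. \qed

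\subsection{Proof of Theorem~\ref{thm:main}}

Here constants depend on $(\Lambda,\mu,L,\kappa)$. By Lemma~\ref{lem:exp} and Theorem~\ref{thm:se}, the quantities $S$, $B$ and $\|\Gamma\|_{\op}$ are at most $C^T$. The linear map $(Z,Y)\mapsto(Z,Y+Z\Gamma)$ takes $O$ to $(Z,W)$ and $O^\SE$ to $(Z^\SE,W^\SE)$. So $\psi(Z,W)$ is $C^T$ times a pseudo-Lipschitz function of $O$.

Fix a large constant $C_0$. If $\sqrt{\log(2/\delta)/n}\le C_0^{-T}$, then the hypotheses of Theorem~\ref{thm:stable}(b) hold, and~\eqref{eq:main} follows. Otherwise it suffices to bound the left side of~\eqref{eq:main} by $C^T$. This follows from~\eqref{eq:apriori} on the event $\Omega_{\op}\cap\{\|e\|\le3\sqrt T\}$, which has probability at least $1-2e^{-cn}$.

For the coupling, let $\Delta$ denote the right side of~\eqref{eq:main}, and let $\psi$ be the distance to a closed set $\mathcal S$. If $\P((Z,W)\in\mathcal S)>\delta$, then~\eqref{eq:main} forces $\E\psi(Z^\SE,W^\SE)\le\Delta$. The pair $(Z^\SE,W^\SE)$ is a $C^T$-Lipschitz function of $(\omega,e)$. After enlarging $C$, Gaussian concentration places it within $2\Delta$ of $\mathcal S$ with probability at least $1-\delta$. In every case, then,
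\[
\P\bigl((Z,W)\in\mathcal S\bigr)\le\P\bigl(\psi(Z^\SE,W^\SE)\le2\Delta\bigr)+\delta.
\]
Now apply (F6). \qed

\section{Discussion}\label{sec:discussion}

For Lipschitz first-order updates and strongly convex saddle updates on Gaussian data, Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} determine the worst-case error of state evolution up to the base of the exponential. Several questions remain open.

First, we do not claim that the powers of $S$ and $T$ in Theorem~\ref{thm:stable} are optimal, and we do not know whether the logarithm in Corollary~\ref{cor:convex}(b) is necessary. Second, Definition~\ref{def:stable} requires stability up to radius $\rho$, which exceeds the spectral edge $1+\sqrt\Lambda$ by a constant factor. This restricts the step size in Example 2. It is also a global condition, so it does not give long horizons for nonconvex methods that are stable only near their trajectory. Third, we use strong convexity of the saddle subproblems, which excludes the linear programs of~\cite{ZL}. Finally, the nonseparable statement is specific to Gaussian data. For a Rademacher matrix, an iterate equal to the first column of $X$ is already at constant Wasserstein distance from its Gaussian prediction. An extension to other entry distributions would need additional structure on the updates or the test functions.

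\appendix
\section{Stability estimates and examples}

In Appendices~\ref{app:exp} and~\ref{app:convex}, we compare two runs in a lift. We write $\delta$ for differences between them, and put $\Xi=\delta Y-\cA\,\delta Z$.

\subsection{Proof of Lemma~\ref{lem:exp}}\label{app:exp}

Let $s_k=\|\delta e\|_2+\sum_{j\le k}\|\delta z_j\|_2$. For the initialization or a first-order update, the Lipschitz condition gives $\|\delta z_k\|_2\le C(s_{k-1}+\|\Xi\|_2)$.

For a saddle update, let $\tilde z$ be the value of $(f_k^u,f_k^v)$ at the $k$th column of $Y'$ and the unprimed past. Then $\|\tilde z-z_k'\|_2\le Cs_{k-1}$. Strong convexity and skew-adjointness of $\cA$ give
\[
\mu\|z_k-\tilde z\|_2^2\le\E\ip{z_k-\tilde z}{\cA\,\delta z_k+\Xi_k}=\E\ip{z_k-\tilde z}{\cA(\tilde z-z_k')+\Xi_k}.
\]
Hence the same bound on $\|\delta z_k\|_2$ holds. Iterating $s_k\le C(s_{k-1}+\|\Xi\|_2)$ proves stability. The bound on $F(0,e)$ follows from the same recursion applied to the norms of its columns. \qed

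\subsection{Proof of Corollary~\ref{cor:convex}}\label{app:convex}

Let $q=1/(1+\alpha m)$, with $m=0$ in part (a). Consider one iteration $v\mapsto v^+$ of either method. Let $\xi$ and $\zeta$ be the columns of $\Xi$ that enter the products by $\cX$ and $-\cX^*$. We claim that
\begin{equation}\label{eq:onestep}
\|\delta v^+\|_2\le q\|\delta v\|_2+C(\|\xi\|_2+\|\zeta\|_2).
\end{equation}

In Example 2, the map $\prox_{\alpha h}$ is $q$-Lipschitz. The map $v\mapsto v-\alpha\cX^*\nabla\ell(\cX v)$ is nonexpansive, because $\nabla\ell$ is cocoercive and $\alpha\beta\rho^2\le2$. This gives~\eqref{eq:onestep}.

In Example 1, monotonicity of $\partial h$ and cocoercivity of $\nabla\ell$ give
\begin{gather*}
q^{-1}\|\delta v^+\|_2^2\le\E\ip{\delta v^+}{\delta v+\alpha\zeta}-\alpha\E\ip{\delta u}{\cX\delta v^+},\\
\E\ip{\delta u}{\cX\delta v^+}\ge\beta^{-1}\|\delta u\|_2^2-\|\delta u\|_2\|\xi\|_2\ge-\tfrac\beta4\|\xi\|_2^2 .
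\end{gather*}
Solving the resulting quadratic inequality gives~\eqref{eq:onestep}. In both examples, $\|\delta u\|_2\le C(\|\delta v\|_2+\|\xi\|_2+\|\zeta\|_2)$.

Young's convolution inequality now shows that $F$ is stable with $S\le C\sum_{j\le T}q^j$. Comparing an exact step with the step from $v=0$ that uses $Y=0$ gives $\|v^+\|_2\le q\|v\|_2+C$. By~\eqref{eq:selift}, this applies to the state evolution. For $m=0$ we get $S\le CT$ and $B\le CT^{3/2}$, and Theorem~\ref{thm:stable} proves part (a).

For $m>0$, we get $S\le C$ and $B\le C\sqrt T$. Applying~\eqref{eq:onestep} to consecutive iterates gives
\[
\sum_{k>T_0}\|v_k-v_{k-1}\|_2\le Cq^{T_0/2}.
\]
This holds for the state evolution, and also for the algorithm at every fixed $X\in\Omega_{\op}$. By causality and triangularity, the first $T_0$ columns of the state evolution form the state evolution at horizon $T_0$. Apply Theorem~\ref{thm:stable}(a) at horizon $\min(T,T_0)$, where $T_0=\lceil C\log n\rceil$, and bound later iterates by the display. This proves part (b) for $n\ge C$. For smaller $n$, it follows from the same bound on the increments. \qed

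\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Fix unit vectors $a\in\R^n$ and $b\in\R^d$. Consider the first-order method
\[
z_1=(0,b),\quad z_2=(Xv_1,0),\quad z_3=(\ip{u_2}aa,\,-X^\top u_2),\quad z_4=\bigl(2u_3,\,(\ip{v_3}b+\Lambda)b\bigr),
\]
with $z_k=2z_{k-1}$ for $k\ge5$. Then $\psi(Z)=\ip{u_T}a$ has law $\mathsf N(0,4^{T-3}/d)$, which proves (a).

For (b), we have $\ip{v_T}b=2^{T-4}(\Lambda-\|Xb\|^2)$. In the state evolution, $u_2^\SE$ is the first column of the $u$-component of $W^\SE$. So $K^u_{22}=\Lambda$, and~\eqref{eq:se} shows that the second column of $V^\SE\Gamma^v$ is $\Lambda b$. Hence $v_3^\SE=g_2-\Lambda b$, with $g_2\sim\mathsf N(0,\Lambda I_d/d)$.

It follows that $2^{4-T}\sqrt d\,\ip{v_T^\SE}b$ has law $\mathsf N(0,\Lambda)$. By the central limit theorem, $2^{4-T}\sqrt d\,\ip{v_T}b$ converges in law to $\mathsf N(0,2\Lambda)$. Neither law depends on $T$, and their Prokhorov distance is at least $c$ for large $n$. This proves (b). \qed

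\section{Ancillary results}\label{app:facts}

\begin{itemize}
\item[(F1)] \emph{Parrott's theorem}~\cite{Parrott}. Let $\mathcal H_0\subseteq\mathcal H$ and $\mathcal H_0'\subseteq\mathcal H'$ be closed subspaces of Hilbert spaces. Suppose $B_1:\mathcal H_0\to\mathcal H'$ and $B_2:\mathcal H_0'\to\mathcal H$ have norm at most $\rho$, and $\ip a{B_1b}=\ip{B_2a}b$ for all $a\in\mathcal H_0'$ and $b\in\mathcal H_0$. Then some $\cX:\mathcal H\to\mathcal H'$ of norm at most $\rho$ extends $B_1$, with $\cX^*$ extending $B_2$.

\item[(F2)] \emph{Moment inequality}~\cite{BL,AS}. Suppose a probability density on a convex subset of Euclidean space is $e^{-\mathcal V}$, with $\mathcal V$ being $m$-strongly convex. Then every locally Lipschitz integrable $g$ satisfies $\|g-\E g\|_p\le C\sqrt{p/m}\,\|\nabla g\|_p$ for $p\ge2$, with $C$ universal.

\item[(F3)] \emph{Meyer's inequality}~\cite[Section~1.5]{Nualart}. Let $x$ be a standard Gaussian vector, and let $\varphi$ be a smooth vector field with derivatives of polynomial growth. Then $\ip x{\varphi(x)}-\operatorname{div}\varphi(x)$ has mean zero. For $1<p<\infty$, its $L^p$ norm is at most $C_p(\|\varphi\|_p+\|\nabla\varphi\|_p)$. The Jacobian is measured in Frobenius norm, and $C_p$ does not depend on the dimension.

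\item[(F4)] \emph{Length of a Wasserstein curve}~\cite[Theorem~8.3.1]{AGS}. Suppose $t\mapsto\mathrm{Law}(O_t)$ is continuous in $\cW_2$. Suppose also that $\frac d{dt}\E\psi(O_t)=\E\ip{\nabla\psi(O_t)}{\mathsf v_t}$ for all smooth compactly supported $\psi$, where $\|\mathsf v_t\|_2$ is integrable in $t$. Then $\cW_2(O_s,O_{s'})\le\int_s^{s'}\|\mathsf v_t\|_2\,dt$. The velocity field in the cited theorem is $\E[\mathsf v_t\mid O_t]$.

\item[(F5)] \emph{Araki--Yamagami inequality}~\cite{AY}. Hilbert--Schmidt operators $A_1,A_2$ satisfy
\[
\|(A_1^*A_1)^{1/2}-(A_2^*A_2)^{1/2}\|_{\mathrm{HS}}\le\sqrt2\,\|A_1-A_2\|_{\mathrm{HS}}.
\]

\item[(F6)] \emph{Strassen's theorem}~\cite{Strassen}. Let $\xi,\xi'$ be random vectors with $\P(\xi\in\mathcal S)\le\P(\operatorname{dist}(\xi',\mathcal S)\le\Delta)+\delta$ for all closed $\mathcal S$. Then some coupling satisfies $\P(\|\xi-\xi'\|>\Delta)\le\delta$.
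\end{itemize}
\end{document}
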